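\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{COND}{Condition}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{PRP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\mT}{\mathcal T}
\newcommand{\mW}{\mathcal W}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mV}{\mathcal V}
\newcommand{\mH}{\mathcal H}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\bD}{\overline D}
\newcommand{\bX}{\bar X_\infty}
\newcommand{\vep}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\title{The range of lattice models in high dimensions:\\ the exact tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

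\begin{document}
\maketitle

\begin{abstract}
We determine for which step distributions the rescaled range of a critical lattice model, conditioned to survive, converges to the range of super-Brownian motion. For the voter model in $d\ge3$ and for sufficiently spread out lattice trees in $d>8$, with a kernel of finite variance, this happens if and only if the kernel gives mass $o(r^{-4})$ to steps longer than $r$. For the planar voter model the condition is $o(r^{-4}\log r)$. The same condition is necessary and sufficient for the super-Brownian asymptotics of the extrinsic one-arm probability. We identify every other possible limit of the range, and we find the exact one-arm asymptotics for heavier, regularly varying tails.

This gives the optimal form of results that Holmes and Perkins obtained for kernels of finite range, and proves their conjecture that those results fail below four moments. The general theorem, which also covers oriented percolation in $d>4$, needs no spatial moment bound on the two-point function. For lattice trees we also give a short proof that the occupation measure has a super-Brownian limit under finite variance alone.
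\end{abstract}

\tableofcontents

\section{Introduction}

In high enough dimensions, the empirical measures of several critical lattice models converge to super-Brownian motion. This is known for the voter model \cite{CDP00,BCLG01}, lattice trees \cite{DS98,H08} and oriented percolation \cite{HS03}. Convergence of measures does not see small outlying pieces of a cluster, so it does not determine the \emph{range}, the set of sites ever occupied.

Holmes and Perkins \cite{HP} gave sufficient conditions for Hausdorff convergence of the range and for exact one-arm asymptotics. Their main condition is a bound on a spatial moment of order $p>4$. They treated the voter model and spread out lattice trees with kernels of finite range. With the moment bounds of \cite{CS11,SS19}, their theory also applies to oriented percolation and the contact process. They conjectured that their theorems fail for voter models and lattice trees whose kernels have a tail of index less than four. Range convergence for finite-range percolation has recently been proved in \cite{BRH26,CCFK26}.

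In this paper we replace the moment condition by a necessary and sufficient condition on the tail of the kernel, and we describe what happens when it fails.

Throughout, a \emph{kernel} is an even probability distribution $D$ on $\Z^d$ with covariance matrix $\sigma^2I$, where $0<\sigma<\infty$. Its support may be unbounded. We write $o$ for the origin, $\B$ for the closed Euclidean unit ball, and
\[\bD(r)=\sum_{|x|>r}D(x).\]

\subsubsection*{\emph{The voter model}}
Let $d\ge2$ and let $D$ be irreducible with $D(o)=0$. Draw arrows from $y$ to $x$ at the times of independent Poisson processes of rates $D(x-y)$. At such a time $x$ adopts the opinion of $y$. Initially only $o$ has opinion $1$, and $\mT_t$ is the set of sites with opinion $1$ at time $t$. For $d\ge3$, let $\beta_d$ be the probability that a random walk with steps $D$ never returns to its starting point. Put $\beta_2=2\pi\sigma^2$.

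\subsubsection*{\emph{Lattice trees}}
Call $D$ \emph{$\vep$-spread out} if it is invariant under permutations and sign changes of the coordinates, $D(o)=0$, and
\[\sum_x|D(x+e_1)-D(x)|\le\vep,\qquad e_1=(1,0,\dots,0).\]
For large $L$, examples are the uniform distribution on $[-L,L]^d\setminus\{o\}$, used in \cite{HP}, and $D(x)\propto(1\vee|x|/L)^{-d-\alpha}\1(x\ne o)$ with $\alpha>2$.

A finite tree $T$ with vertices in $\Z^d$ has weight $W_z(T)=\prod zD(x-y)$, the product being over its bonds $\{x,y\}$. Let $z_c$ be the radius of convergence of $\rho_z=\sum_{T\ni o}W_z(T)$, and write $W=W_{z_c}$ and $\rho=\rho_{z_c}$. When $\rho<\infty$, the \emph{critical lattice tree} $\mT$ has law $W/\rho$. The set of vertices of $T$ at tree distance $j$ from $o$ is denoted by $T_j$.

\subsubsection*{\emph{General models and ancestral paths}}
A \emph{line} is a right-continuous step function $w:[0,u)\to\Z^d$, where $0<u<\infty$, with $w_0=o$ and finitely many steps. A model is a random, finite, nonempty family of lines. The restriction of a line to $[0,t]$, with $t<u$, is an \emph{ancestral path of duration $t$}. Let $\mW$ be the set of ancestral paths, and $\mT_t$ the set of endpoints of those of duration $t$. Let $\mathcal F_t$ be generated by the paths of duration at most $t$.

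For the voter model, the ancestral paths are the routes along which opinion $1$ is passed on. For a lattice tree, they are the paths in the tree from $o$, making one step at each positive integer time, so that $\mT_t=\mT_{\lfloor t\rfloor}$.

A \emph{jump} is a triple $(t,y,x)$ such that $w_{t-}=y\ne x=w_t$ for some $w\in\mW$. Its \emph{length} is $|x-y|$. For $y\in\mT_s$, the descendants of $(s,y)$ form the system of paths
\[\mW^{s,y}=\{w_{s+\cdot}-y:\ w\in\mW,\ w_s=y\}.\]
The survival time, range, local time and volume of $\mW$ are
\[\mS=\inf\{t:\mT_t=\varnothing\},\quad \mR=\bigcup_t\mT_t,\quad L(x)=\int_0^\infty\1(x\in\mT_t)\,dt,\quad \mV=\sum_xL(x).\]
For $A\subset\Z^d\setminus\{o\}$, let $\mW^A$ consist of the ancestral paths that never visit $A$. Its survival time, range, local time and volume are $\mS^A,\mR^A,L^A,\mV^A$.

\subsubsection*{\emph{Survival probability and measure-valued processes}}
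Let $\theta(t)=\P(\mS>t)$. In all our conditions, $K\ge1$ is a constant.

\begin{COND}\label{c:surv}
There are $s_D>0$ and a non-decreasing $m:[0,\infty)\to(0,\infty)$, regularly varying with index $1$, such that $\theta(t)\sim s_D/m(t)$. Moreover $m(ut)\le Kum(t)$ for $u,t\ge1$, and $m(ut)\ge um(t)/K$ for $1\le u\le t$.
\end{COND}

For real $n\ge1$, $s>0$ and $t\in(0,\infty]$, set
\[\mu_n=m(n)\P,\qquad \P_n^s=\P(\,\cdot\mid\mS>sn),\qquad \bar X^{(n)}_t=\frac1{m(n)}\int_0^t\sum_{x\in\mT_{nu}}\delta_{x/\sqrt n}\,du.\]
Condition~\ref{c:surv} gives $\theta\le C/m$, $m(t)\ge c\sqrt t$, and
\begin{equation}\label{e:surv}
\lim_{n\to\infty}\mu_n(\mS>sn)=s_D/s,\qquad \P_n^s\le C_s\mu_n .
\end{equation}

\subsubsection*{\emph{Super-Brownian motion and its range}}
Let $\N_o$ be the canonical measure of super-Brownian motion $(X_t)$ with branching rate $\gamma$ and diffusion parameter $\sigma_0^2$. Let $S$ be the extinction time, and put $\N_o^s=\N_o(\,\cdot\mid S>s)$, $\bar X_t=\int_0^tX_u\,du$ and $R=\operatorname{supp}\bX$. Compact sets carry the Hausdorff metric, and $r_0(F)=\max_{x\in F}|x|$. Let $v_d$ be the positive radial solution of $\Delta v_d=v_d^2$ in the open unit ball that blows up at the boundary. We use the standard identities \cite{Isc88,LG99,Per02}
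\begin{equation}\label{e:sbm}
\N_o(S>s)=\frac2{\gamma s},\qquad \N_o\big[1-e^{-\bX(1)}\big]=\sqrt{\frac2\gamma},\qquad \N_o(r_0(R)>r)=\frac{\sigma_0^2v_d(0)}{\gamma r^2},
\end{equation}
and the fact that the mean measure of $X_t$ is the law of Brownian motion at time $t$.

Up to a constant factor, $\bX$ is the occupation measure of the head of the Brownian snake \cite[Chapter IV]{LG99}. Given the lifetime process, the head is a continuous centred Gaussian process. Hence $R$ is compact, contains $o$ and has no isolated points, and $\bX$ has no atoms. Also
\begin{equation}\label{e:small}
0<\N_o^s\big[\bX(1);\,r_0(R)<\delta\big]<\infty\qquad(s,\delta>0).
\end{equation}
Positivity holds because a centred Gaussian measure charges every ball around $0$. Finiteness follows from the first moment formula for the snake, since Brownian motion leaves a ball in finite mean time.

The objects we study are the rescaled range and the \emph{extrinsic one-arm probability},
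\[\mR^{(n)}=\mR/\sqrt n,\qquad \eta_r=\P(r_0(\mR)>r).\]

\section{Statement of main results}

\subsection{Conditions}

\begin{COND}\label{c:mean}
$\E|\mT_t|\le K$ for all $t\ge0$.
\end{COND}

\begin{COND}\label{c:restart}
For $s\in\Z_+$ and $y\in\Z^d$, we have $\P(\mW^{s,y}\in\cdot\mid\mathcal F_s)\le K\,\P(\mW\in\cdot)$ on $\{y\in\mT_s\}$.
\end{COND}

The next condition takes the place of the moment bound in \cite{HP}. It asks only for tightness.

\begin{COND}\label{c:tight}
$\displaystyle\lim_{\lambda\to\infty}\ \sup_{t\in\N}\ \E\big|\{x\in\mT_t:|x|>\lambda\sqrt t\}\big|=0$.
\end{COND}

The kernel enters through the following condition. Part (iii) says that occupied sites send long jumps at the rates $\kappa D$, essentially independently.

\begin{COND}\label{c:jump}
(i) The number $J$ of jumps at times $t\le1$ has finite moments of all orders.

(ii) For all $t,\ell>0$ and measurable $\Phi\ge0$,
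\[\E\sum_{\substack{\text{\rm jumps }(s,y,x)\\ s\le t,\ |x-y|>\ell}}\Phi(\mW^{s,x})\le Kt\,\bD(\ell)\,\E\,\Phi(\mW).\]

(iii) There are $\kappa>0$ and a function $\vep(\ell)\to0$ as $\ell\to\infty$ with the following property. For $A\subset\Z^d\setminus\{o\}$, put $\Lambda^A=\sum_y\sum_{x\in A}L^A(y)D(x-y)$. Then
\[\big|\log\P(\mR\cap A=\varnothing\mid\mW^A)+\kappa\Lambda^A\big|\le\vep(\ell)\Lambda^A\qquad\text{on }\{d(\mR^A,A)>\ell\}.\]
\end{COND}

\begin{COND}\label{c:conv}
There are $\gamma,\sigma_0^2>0$ such that, for all $s,t\in(0,\infty)$, the law of $\bar X^{(n)}_t$ under $\P_n^s$ converges weakly to that of $\bar X_t$ under $\N_o^s$.
\end{COND}

By \eqref{e:surv}, this convergence extends to $t=\infty$.

\subsection{Main results}

\begin{THM}[Modulus of continuity]\label{t:mod}
Assume Conditions \ref{c:surv}--\ref{c:jump}, and let $\zeta\in(0,1/2)$ satisfy $nm(n)\bD(n^{1/2-\zeta})\to0$. There are $C$ and $\vep_n\to0$ such that the following holds for $n\ge1$ and $\tau\in(0,1]$. Outside an event of $\mu_n$-measure at most $C\tau+\vep_n$, every ancestral path satisfies
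\[|w_{u'}-w_u|\le Cn^{1/2-\zeta}(1\vee|u'-u|)^\zeta\qquad\text{whenever }|u'-u|\le\tau n.\]
\end{THM}

A cluster that survives for time $n$ has volume of order $nm(n)$. This leads us to define
\[\psi(r)=r^2m(r^2)\bD(r),\qquad \Pi_{n,r}=\kappa\,nm(n)\sum_{x\ne o}D(x)\delta_{x/r},\qquad \Pi_n=\Pi_{n,\sqrt n}.\]
Below, $\Pi$ denotes a measure on $\R^d\setminus\{o\}$ that is finite outside each neighbourhood of $o$. Convergence to $\Pi$ is tested on bounded continuous functions that vanish near $o$.

Let $Y$ be a nonzero finite measure with compact support $\Gamma$. We write $\mH(Y,\Pi)$ for the union of $\Gamma$ and the points of a Poisson process on $\R^d\setminus\Gamma$ with intensity $Y*\Pi$. If $Y$ is random, the Poisson process is sampled conditionally on $Y$. For each $\delta>0$ only finitely many points lie farther than $\delta$ from $\Gamma$, so $\mH(Y,\Pi)$ is compact.

\begin{THM}[Convergence of the range]\label{t:range}
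Assume Conditions \ref{c:surv}--\ref{c:conv} and fix $s>0$. Consider the laws of $\mR^{(n)}$ under $\P_n^s$, for $n\ge1$.
\begin{itemize}
\item[(a)] They are tight if and only if $\psi$ is bounded.
\item[(b)] They converge as $n\to\infty$ if and only if $\Pi_n$ converges to some $\Pi$. In that case $(\bar X^{(n)}_\infty,\mR^{(n)})$ converges in law to $(\bX,\mH(\bX,\Pi))$ under $\N_o^s$.
\item[(c)] They converge to $\N_o^s(R\in\cdot)$ if and only if $\psi(r)\to0$.
\end{itemize}
\end{THM}

When $\bD(r)>0$, let $n_r=\inf\{n\ge1:\kappa nm(n)\bD(r)\ge1\}$. This is the time scale on which a surviving cluster makes a jump longer than $r$.

\begin{THM}[One-arm probability]\label{t:arm}
Assume Conditions \ref{c:surv}--\ref{c:conv}, and let $r\to\infty$.
\begin{itemize}
\item[(a)] $m(r^2)\eta_r\to\frac12\sigma_0^2s_Dv_d(0)$ if and only if $\psi(r)\to0$. Also, $m(r^2)\eta_r$ is bounded if and only if $\psi$ is bounded.
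\item[(b)] If $\Pi_n\to\Pi$, then
\[m(r^2)\eta_r\to\frac{\gamma s_D}2\,\N_o\Big[1-\1(R\subset\B)\,e^{-(\bX*\Pi)(\B^c)}\Big].\]
\item[(c)] If $\bD$ is regularly varying and $\psi(r)\to\infty$, then $\eta_r\sim\sqrt{\gamma/2}\ \theta(n_r)$.
\item[(d)] If $\bD(r)\le C\bD(2r)$ for all $r>0$, then $\eta_r\asymp\theta(r^2\wedge n_r)$.
\end{itemize}
\end{THM}

We now apply these results to the models.

\begin{THM}[Voter model]\label{t:voter}
For $d\ge2$ the voter model satisfies Conditions \ref{c:surv}--\ref{c:conv}, with $\kappa=1$, $s_D=1/\beta_d$ and $(\gamma,\sigma_0^2)=(2\beta_d,\sigma^2)$. Here $m(t)=t\vee1$ if $d\ge3$, and $m(t)=(t\vee e)/\log(t\vee e)$ if $d=2$. Hence the following are equivalent:
\begin{itemize}
\item[(v1)] $\bD(r)=o(r^{-4})$ if $d\ge3$, or $\bD(r)=o(r^{-4}\log r)$ if $d=2$;
\item[(v2)] $\P_n^s(\mR^{(n)}\in\cdot)$ converges weakly to $\N_o^s(R\in\cdot)$, for one or for every $s>0$;
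\item[(v3)] $\eta_r\sim\dfrac{\sigma^2v_d(0)}{2\beta_d\,r^2}$ if $d\ge3$, or $\eta_r\sim\dfrac{v_2(0)\log r}{2\pi r^2}$ if $d=2$.
\end{itemize}
If $\bD$ is regularly varying and $\psi(r)\to\infty$, then
\[\eta_r\sim\sqrt{\frac{\bD(r)}{\beta_d}}\quad(d\ge3),\qquad \eta_r\sim\sqrt{\frac{\bD(r)\log(1/\bD(r))}{4\pi\sigma^2}}\quad(d=2).\]
\end{THM}

\begin{THM}[Lattice trees]\label{t:LT}
For each $d>8$ there is $\vep_d>0$ with the following property. For every $\vep_d$-spread out kernel, the critical lattice tree exists and satisfies Conditions \ref{c:surv}--\ref{c:conv}, with $\kappa=z_c\rho$, $\gamma=1$ and $m(t)=b(t\vee1)$ for some $b>0$. Hence the following are equivalent:
\begin{itemize}
\item[(t1)] $\bD(r)=o(r^{-4})$;
\item[(t2)] $\P_n^s(\mR^{(n)}\in\cdot)$ converges weakly to $\N_o^s(R\in\cdot)$, for one or for every $s>0$;
\item[(t3)] $r^2\eta_r\to\sigma_0^2s_Dv_d(0)/(2b)$.
\end{itemize}
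If $\bD$ is regularly varying and $r^4\bD(r)\to\infty$, then $\eta_r\sim s_D\big(\kappa\bD(r)/(2b)\big)^{1/2}$.
\end{THM}

In \emph{oriented percolation}, the bonds from $(j,y)$ to $(j+1,x)$ are occupied independently with probabilities $p_cD(x-y)$, where $p_c$ is the critical value. The ancestral paths are the occupied paths from $(0,o)$. We use the class of kernels in \cite{HS03,HH13}, namely those obeying Assumption~D of \cite[Section 1.2]{HS02} and \cite[(1.2)]{HS03}, with the spread parameter $L$ large. It includes $D(x)\propto(1\vee|x|/L)^{-d-\alpha}$ for every $\alpha>2$.

\begin{THM}[Oriented percolation]\label{t:OP}
For $d>4$ and such a kernel, critical oriented percolation satisfies Conditions \ref{c:surv}--\ref{c:conv}, with $\kappa=p_c$, $\gamma=1$ and $m(t)=b(t\vee1)$ for some $b>0$. The equivalence of (t1)--(t3) and the last assertion of Theorem~\ref{t:LT} hold for this model.
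\end{THM}

The conjecture in \cite[Section 2.3]{HP} is a special case.

\begin{COR}\label{cor:conj}
In Theorems \ref{t:voter}--\ref{t:OP}, suppose that $D(x)\asymp|x|^{-d-\alpha}$ for large $|x|$, where $\alpha>2$. If $\alpha<4$, the conclusions of Theorems 1, 2 and 3 of \cite{HP} all fail. For every $\alpha>2$ we have $\eta_r\asymp r^{-\min(\alpha,4)/2}$, except in the planar voter model.
\end{COR}

\begin{proof}
Here $\bD(r)\asymp r^{-\alpha}$, so the last claim is Theorem~\ref{t:arm}(d). If $\alpha<4$, then $\psi$ is unbounded. So the rescaled ranges are not tight and $m(r^2)\eta_r$ is unbounded. The modulus of continuity of \cite{HP} also fails, since together with \eqref{e:surv} it would make $r_0(\mR^{(n)})$ tight.
\end{proof}

In the boundary case $D(x)\sim c|x|^{-d-4}$, with $m(t)\sim bt$, the range converges to $\mH(\bX,\Pi)$ with $\Pi(dx)=\kappa bc|x|^{-d-4}dx$. The one-arm exponent is still $2$, but the constant is strictly larger than the super-Brownian one.

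\subsection{Discussion on conditions and earlier work}

Conditions \ref{c:surv}, \ref{c:mean} and \ref{c:conv} are taken from \cite{HP}. Condition~\ref{c:restart} is stronger than Conditions 3 and 7 of that paper, and is essentially the property used there to verify them. Condition~\ref{c:jump} has no exact counterpart there. So our abstract hypotheses are not formally weaker. The gain is that Conditions \ref{c:restart} and \ref{c:jump} follow from the definitions of the models and Condition~\ref{c:mean}, whatever the tail of $D$, and that no spatial moment has to be estimated. In \cite{HP,SS19} such moments come from the lace expansion. For bounded kernels, Lemma~\ref{l:U} gives bounds of every order from tightness alone.

The threshold is familiar for branching random walk. Janson and Marckert \cite{JM05} showed that $o(r^{-4})$ is necessary and sufficient for discrete snakes to converge to the Brownian snake, and found Poissonian ``hairs'' at the threshold. The set $\mH(\bX,\Pi)$ is the analogue of their limit. For the maximal displacement, see \cite{LS15,Leh25} and, for heavy tails, \cite{Mai15}. These works rely on independence between branches. Among interacting models, Hulshof \cite{Hul15} found the exponent $\min(\alpha,4)/2$ for long-range percolation, and \cite{BMSV06} found a threshold at three moments for one-dimensional voter interfaces.

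For lattice trees, the limit theorems used in \cite{HP} concern a bounded kernel. We therefore prove Conditions \ref{c:surv}, \ref{c:mean}, \ref{c:tight} and \ref{c:conv} ourselves. We obtain the square condition of Hara and Slade \cite{HS90} by a short anti-concentration argument. A different use of anti-concentration, giving mean-field bounds without the lace expansion, appears in \cite{DMPS26}. We then need the lace expansion only for the two-point function. The higher moments follow because the two ends of a long branch decouple, a strategy used for percolation in \cite{BRH26,CCHS26}.

We do not treat infinite variance, nearest-neighbour lattice trees, the contact process or unoriented percolation. When $\psi$ is unbounded, we determine the order of $\eta_r$ only under the doubling assumption of Theorem~\ref{t:arm}(d).

Theorems \ref{t:mod}, \ref{t:range} and \ref{t:arm} are proved in Sections \ref{s:mod}, \ref{s:range} and \ref{s:arm}. Section~\ref{s:voter} deals with the voter model, Sections \ref{s:LT} and \ref{s:LTconv} with lattice trees, and Section~\ref{s:OP} with oriented percolation.

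\section{Modulus of continuity}\label{s:mod}

Assume Conditions \ref{c:surv}--\ref{c:jump}. Given $\ell>0$, call a jump \emph{long} if its length exceeds $\ell$, and call a path \emph{short} if it has no long jump. The short paths form the \emph{core}, for which we write $\mT_t^\ell$, $\mR^\ell$ and $\mS^\ell$. For each long jump $(t,y,x)$, we call $\mW^{t,x}$ a \emph{hair}. The \emph{radius} of a hair is the largest distance from $x$ that it reaches. Put
\[U(t,a)=\E\big|\{x\in\mT_t^\ell:|x|>a\}\big|,\qquad Q(t,a)=\P\big(|x|>a\text{ for some }u\le t,\ x\in\mT_u^\ell\big).\]

We use two consequences of Conditions \ref{c:mean} and \ref{c:restart}. First, for $i\in\Z_+$,
\begin{equation}\label{e:union}
\P(\mW^{i,y}\in E\text{ for some }y\in\mT_i)\le K^2\,\P(\mW\in E).
\end{equation}
Second, let $t\in\N$ and $k\le2$, and let $I_1,\dots,I_k\subset[0,t]$ be intervals with integer endpoints and disjoint interiors. Consider the endpoints of those short paths of duration $t$ whose increment over each $I_i$ has norm greater than $a_i$. Their expected number is at most
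\begin{equation}\label{e:prod}
C\prod_{i\le k}U(|I_i|,a_i).
\end{equation}
To see this, divide $[0,t]$ at the endpoints of the $I_i$. At each division time, count the sites reached by a short path that has met the requirements so far. By Condition~\ref{c:restart}, crossing $I_i$ multiplies the expected count by at most $KU(|I_i|,a_i)$. Crossing any other piece multiplies it by at most $K^2$.

The next lemma is the key estimate. As in Billingsley's maximal inequalities \cite{Bil68}, we look at the smaller of two adjacent increments. This squares the tail, so smallness at a single level is enough to run an induction.

\begin{LEM}\label{l:U}
For each $p\ge2$ there is $C_p$ such that, for all $\ell,a>0$ and $t\in\{1,2,4,\dots\}$,
\[U(t,a)\le C_p\,a^{-p}(t^{p/2}+t\ell^p).\]
\end{LEM}

\begin{proof}
Let $b_k=(2^{kp/2}+2^k\ell^p)^{1/p}$ and $f_k(\lambda)=U(2^k,\lambda b_k)$. Note that $b_k\ge2^{j/p}b_{k-j}$. Choose $c\in(0,1)$ so that the numbers $c_j=c2^{-j/(4p)}$, $j\ge1$, sum to $1/2$.

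Take a short path on $I_0=[0,2^k]$ with displacement greater than $\lambda b_k$. For $1\le j\le k$, let $I_j$ be a half of $I_{j-1}$ on which the increment is larger in norm. The total increment is the increment over $I_k$ plus those over the discarded halves. So either the increment over $I_k$ exceeds $\lambda b_k/2$, or for some $j$ both halves of $I_{j-1}$ have increments exceeding $c_j\lambda b_k$. Summing \eqref{e:prod} over the possible intervals gives
\[f_k(\lambda)\le C2^kU(1,\lambda b_k/2)+C\sum_{j=1}^k2^jU(2^{k-j},c_j\lambda b_k)^2 .\]
By Condition~\ref{c:jump}(i), $U(1,a)\le\E[J+1;J\ell>a]\le C(\ell/a)^p$. Hence, with $C_1$ independent of $k$ and $\ell$,
\begin{equation}\label{e:rec}
f_k(\lambda)\le C_1\lambda^{-p}+C_1\sum_{j=1}^k2^jf_{k-j}\big(c\lambda2^{3j/(4p)}\big)^2 .
\end{equation}
Put $\delta=c^p/(6C_1)$. Since $b_k\ge2^{k/2}$, Condition~\ref{c:tight} gives a $\lambda_0$ such that $f_k(\lambda_0)\le\delta c^p$ for all $k$ and $\ell$. We may also require $C_1\le\delta\lambda_0^p/2$.

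We show by induction on $k\ge0$ that $f_k(\lambda)\le\delta(\lambda_0/\lambda)^p$ for $\lambda\ge\lambda_0$. If $\lambda\le\lambda_0/c$, this follows from monotonicity. If $\lambda>\lambda_0/c$, the induction hypothesis applies to every term of the sum in \eqref{e:rec}, which is empty when $k=0$. Therefore
\[f_k(\lambda)\le\frac\delta2\Big(\frac{\lambda_0}\lambda\Big)^p+C_1\delta^2\Big(\frac{\lambda_0}{c\lambda}\Big)^{p}\sum_{j\ge1}2^{-j/2}\le\delta\Big(\frac{\lambda_0}\lambda\Big)^p.\]
For $\lambda<\lambda_0$, use $f_k\le K$.
\end{proof}

The chaining in the next proof is a variant of that in \cite[Section 3]{HP}.

\begin{PRP}\label{p:Q}
For each $p\ge8$ there is $C_p$ such that, for all $\ell,a>0$ and $t\ge1$,
\[Q(t,a)\le C_p\,a^{-p}\Big(\frac{t^{p/2}}{m(t)}+t^2\ell^p\Big).\]
\end{PRP}

\begin{proof}
We may take $t=2^k$. Let $w$ be a short path of duration $u\le t$ with $|w_u|>a$. Put $t_j=2^j(\lfloor u2^{-j}\rfloor-1)^+$, so that $t_k=0$ and $u-t_0<2$. The interval $[t_{j+1},t_j]$ consists of at most two dyadic intervals of length $2^j$. If it is nontrivial, then $u-t_j\ge2^j$.

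Let $a_j=ca2^{-(k-j)/p}$, where $c=c(p)$ is such that $\sum_{j<k}a_j\le a/4$. One of the following must occur.
\begin{itemize}
\item For some $j<k$, the path has an increment greater than $a_j$ over a dyadic interval of length $2^j$, and then continues for a further time $2^j$.
\item For some integer $i<t$, the path has more than $a/(4\ell)$ jumps during $(i,i+1]$.
\end{itemize}
By \eqref{e:union} and Condition~\ref{c:jump}(i), the second event has probability at most $Ct(\ell/a)^p$. For the first, note that $\theta(2^j)\le1\wedge C2^{k-j}/m(t)$. By \eqref{e:prod}, Condition~\ref{c:restart} and Lemma~\ref{l:U}, its probability is at most
\[C\sum_{j<k}2^{k-j}U(2^j,a_j)\theta(2^j)\le Ca^{-p}\sum_{j<k}\Big(\frac{8^{k-j}2^{jp/2}}{m(t)}+4^{k-j}2^j\ell^p\Big).\]
Summing the two geometric series gives the result.
\end{proof}

We turn to the hairs. We consider families of pairs $(n,r)$, with $n\to\infty$, for which there are constants $C$ and $q\ge1$ such that
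\begin{equation}\label{e:H}
nm(n)\bD(ur)\le Cu^{-q}\qquad(0<u\le1).
\end{equation}
For such a family we always take
\[\ell=r\,n^{-1/(16q^2)}.\]
Suppose that $0\le\zeta<1/2$ and that $nm(n)\bD(n^{1/2-\zeta})$ is bounded. Then \eqref{e:H} holds with $r=n^{1/2-\zeta}$ and $q=2/(1/2-\zeta)$. Indeed, write $ur=(n')^{1/2-\zeta}$, so that $(n/n')^2=u^{-q}$. If $n'\ge1$, use $nm(n)\le K(n/n')^2n'm(n')$. Otherwise use $nm(n)\le Cn^2$.

\begin{LEM}\label{l:hair}
Assume \eqref{e:H} and let $\delta>0$. Outside an event whose $\mu_n$-measure tends to $0$, every hair has radius at most $\ell$ and survival time at most $\sqrt n$, and the volumes of the hairs sum to at most $\delta nm(n)$.
\end{LEM}

\begin{proof}
By \eqref{e:surv}, it suffices to work on $\{\mS\le Mn\}$ with $M$ fixed. Let $h=\lceil n^{1/(4q)}\rceil$. Suppose that $\mS\le h$, that no jump is longer than $\ell/h^2$, and that no path makes more than $h$ jumps in any interval $(i,i+1]$ with $i\in\Z_+$. Then $r_0(\mR)\le\ell$. So for large $n$,
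\[\P\big(r_0(\mR)>\ell\text{ or }\mS>\sqrt n\big)\le\theta(h)+Kh\bD(\ell/h^2)+K^2h\,\P(J>h)\le Cn^{-1/(8q)}.\]
Here we used $m(t)\ge c\sqrt t$, and also \eqref{e:H}, which gives $\bD(\ell/h^2)\le Cn^{1/(16q)-1}$.

Next, $nm(n)\bD(\ell)\le Cn^{1/(16q)}$. By Condition~\ref{c:jump}(ii), the event that some hair is too wide or lives too long has $\mu_n$-measure at most $CMn^{-1/(16q)}$. The same condition and Condition~\ref{c:mean} bound the expected total volume of the hairs, on $\{\mS\le Mn\}$, by $K^2(Mn)^2\bD(\ell)$. By Markov's inequality, the volume bound fails with $\mu_n$-measure at most $K^2M^2n\bD(\ell)/\delta$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mod}]
Let $r=n^{1/2-\zeta}$. By \eqref{e:surv} and Condition~\ref{c:jump}(ii), the event that some jump is longer than $r$ has $\mu_n$-measure $o(1)$. Exclude this event and that of Lemma~\ref{l:hair}. After its first long jump, a path then stays within $2r$ of its position just before that jump. It is therefore enough to treat short paths. We may assume $\tau\ge1/n$.

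For $t\in\{1,2,4,\dots\}$ with $t\le2n$, let $B_t$ be the following event: for some integer $0\le i\le(n/t)^2$ and some $y\in\mT_{it}$, the system $\mW^{it,y}$ has a short path of duration at most $2t$ and displacement greater than $rt^\zeta$. By \eqref{e:union} and Proposition~\ref{p:Q} with $p$ large,
\[\mu_n(B_t)\le C(t/n)^{(1/2-\zeta)p-3}+Cn^3(\ell/r)^p\le Ct/n.\]
Thus the union of $\{\mS>n/(2\tau)\}$ and the $B_t$ with $t\le2\tau n$ has $\mu_n$-measure at most $C\tau$.

Work outside this union, and let $0\le u'-u\le\tau n$. Let $t$ be the least power of $2$ with $t\ge1\vee(u'-u)$, and let $i=\lfloor u/t\rfloor$. Then $t\le2\tau n$, $i\le(n/t)^2$ and $u,u'\in[it,it+2t]$. Hence $|w_{u'}-w_u|\le2rt^\zeta$.
\end{proof}

\section{Convergence of the range}\label{s:range}

From now until the end of Section~\ref{s:arm}, assume Conditions \ref{c:surv}--\ref{c:conv}. Let $(n,r)$ run through a sequence that satisfies \eqref{e:H}, with $n\to\infty$, and suppose that either
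\[\text{(I)}\quad r=\sqrt n,\qquad\text{or}\qquad\text{(II)}\quad r/\sqrt n\to\infty.\]
Case (II) will be used for heavy tails. Put
\[Y_n=\frac1{nm(n)}\sum_xL(x)\delta_{x/r},\qquad Y=\begin{cases}\bX&\text{in case (I)},\\ \bX(1)\delta_o&\text{in case (II)},\end{cases}\qquad\Gamma=\operatorname{supp}Y.\]
By Condition~\ref{c:conv}, $Y_n$ under $\P_n^s$ converges in law to $Y$ under $\N_o^s$.

\begin{PRP}\label{p:main}
If $\Pi_{n,r}\to\Pi$, then $(Y_n,\mR/r)$ under $\P_n^s$ converges in law to $(Y,\mH(Y,\Pi))$ under $\N_o^s$.
\end{PRP}

We first treat the core. As in \cite{HP,ALW16}, we show that each of its points is close to substantial mass.

\begin{LEM}\label{l:core}
Under $\P_n^s$, the pair $(Y_n,\mR^\ell/r)$ converges in law to $(Y,\Gamma)$. Moreover $\P_n^s(\mS^\ell>sn)\to1$.
\end{LEM}

\begin{proof}
Outside the event of Lemma~\ref{l:hair} we have $\mS\le\mS^\ell+\sqrt n$. So the last claim follows from $\theta(sn+\sqrt n)\sim\theta(sn)$. In case (II), Proposition~\ref{p:Q} with $p$ large gives $m(n)Q(Mn,\delta r)\to0$ for all $M,\delta>0$. This completes that case.

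In case (I), fix $\delta>0$, $M\ge1$ and $\tau,\vep\in(0,1)$, and put $u=\lceil\tau n\rceil$. Consider the systems $\mW^{iu,y}$ with $0\le i\le M/\tau$ and $y\in\mT_{iu}$. Call such a system \emph{fast} if it has a short path of duration at most $2u$ and displacement greater than $\delta r$. Call it \emph{thin} if it survives beyond time $u$ but has volume at most $\vep um(u)$ up to that time. By \eqref{e:union}, Proposition~\ref{p:Q} with $p$ large, and Condition~\ref{c:conv},
\begin{multline*}
\limsup\mu_n(\mS>Mn,\text{ or some system is fast or thin})\\
\le\frac{s_D}M+CM\delta^{-p}\tau^{p/2-2}+CM\tau^{-2}\,\N_o^1\big(\bar X_1(1)\le\vep\big).
\end{multline*}
This can be made arbitrarily small by choosing first $M$, then $\tau$, then $\vep$. Work outside this event. By Lemma~\ref{l:hair}, we may also assume that the hairs have total volume at most $\vep um(u)/2$.

Let $x=w_t$, where $w$ is short and $|x|>\delta r$. Then $t>2u$. Put $i=\lfloor t/u\rfloor-1$ and $y=w_{iu}$. Since $\mW^{iu,y}$ is not fast, $|x-y|\le\delta r$. Since it survives beyond time $u$ and is not thin, it has volume greater than $\vep um(u)$ up to time $u$. Each space-time point contributing to this volume lies in a hair or within $\delta r$ of $y$. So for large $n$, simultaneously for all such $x$,
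\begin{equation}\label{e:mass}
Y_n(x/r+2\delta\B)\ge\vep\tau^2/3.
\end{equation}

Couple the models so that $Y_n\to Y$ almost surely. Then $Y_n(\{d(\cdot,\Gamma)\ge\delta\})\to0$. By \eqref{e:mass} and $o\in\Gamma$, with probability tending to one all of $\mR^\ell/r$ is within $3\delta$ of $\Gamma$. Conversely, by Lemma~\ref{l:hair} the rescaled occupation measure of the core also converges to $Y$ in probability. So with probability tending to one, $\mR^\ell/r$ comes within $\delta$ of each point of a finite $\delta$-net of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
\emph{Step 1: subsequential limits.} Let $N_\delta$ be the number of jumps longer than $\delta r$. By Condition~\ref{c:jump}(ii),
\[\mu_n[N_\delta;\,\mS\le Mn]\le CM\,\Pi_{n,r}(\{|x|>\delta\}).\]
So $N_\delta$ is tight under $\P_n^s$, and $\limsup_n\P_n^s(N_\delta>0)\to0$ as $\delta\to\infty$. When all hairs have radius at most $\ell$, the range is covered by the $(\delta r+\ell)$-neighbourhood of $\mR^\ell$ and by $N_\delta$ balls of radius $\ell$. Hence $\mR/r$ is tight.

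Pass to a subsequence along which $(Y_n,\mR^\ell/r,\mR/r)$ converges in law, say to $(Y,\Gamma,\hat R)$. By Skorokhod's theorem we may assume that this convergence is almost sure. We may also assume that, almost surely, the volume of the hairs is $o(nm(n))$, and eventually $\mS^\ell>sn$ and all hairs have radius at most $\ell$. Using regular conditional distributions, enlarge the space so that it carries the whole model for each $n$.

Since $\liminf_nN_\delta<\infty$ almost surely, $\hat R$ has only finitely many points farther than $\delta$ from $\Gamma$. Thus $\hat R\supset\Gamma$, and $\hat R\setminus\Gamma$ is countable.

\emph{Step 2: avoidance probabilities.} It suffices to show that, for bounded continuous $\phi$ and nonempty compact $F$,
\begin{equation}\label{e:void}
\E\big[\phi(Y);\hat R\cap F=\varnothing\big]=\E\big[\phi(Y)e^{-(Y*\Pi)(F)};\Gamma\cap F=\varnothing\big].
\end{equation}
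Indeed, the avoidance events form a generating $\pi$-system. Both sides vanish if $o\in F$, so suppose $o\notin F$. Put $F_u=\{d(\cdot,F)\le u\}$ and $\partial_u=\{d(\cdot,F)=u\}$. By Fubini's theorem, for Lebesgue-almost every $u\in(0,d(o,F))$ the following holds almost surely: $d(\Gamma,F)\ne u$, and
\begin{equation}\label{e:generic}
\text{if }d(\Gamma,F)>u,\text{ then }\hat R\cap\partial_u=\varnothing\text{ and }(Y*\Pi)(\partial_u)=0.
\end{equation}
Fix such a $u$. Let $A=\Z^d\cap rF_u$, and define $Y_n^A$ like $Y_n$ but with $L^A$ in place of $L$. The event
\[E_n=\{d(\mR^A,A)>\ell,\ \mS^A>sn\}\]
is determined by $\mW^A$ and implies $\mS>sn$. Since $\ell\to\infty$, Condition~\ref{c:jump}(iii) gives
\begin{equation}\label{e:disc}
\E_n^s\big[\phi(Y_n^A);\,E_n,\ \mR\cap A=\varnothing\big]=\E_n^s\big[\phi(Y_n^A)e^{-(\kappa+o(1))\Lambda^A};\,E_n\big],
\end{equation}
where the $o(1)$ is uniform. We find the almost sure limits of the two integrands.

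If $d(\Gamma,F)<u$, then for large $n$ some short path enters $A$. So $d(\mR^A,A)\le\ell$, and $E_n$ fails.

Suppose $d(\Gamma,F)>u$. For large $n$ the core avoids $A$, so it is contained in $\mW^A$. Hence $Y_n^A\to Y$, and eventually $\mS^A>sn$. By \eqref{e:generic} and compactness, there is a random $\delta>0$ such that eventually no point $x\in\mR/r$ satisfies $|d(x,F)-u|\le\delta$. Therefore $\mR^A/r$ is eventually at distance at least $\delta$ from $F_u$, and $E_n$ holds. For the same reason, $\1(\mR\cap A=\varnothing)\to\1(\hat R\cap F_u=\varnothing)$. Finally,
\[\kappa\Lambda^A=(Y_n^A\otimes\Pi_{n,r})\{(y,x):y+x\in F_u\}\longrightarrow(Y*\Pi)(F_u),\]
because only $|x|\ge\delta$ contributes and $(Y*\Pi)(\partial_u)=0$.

Bounded convergence in \eqref{e:disc} now gives \eqref{e:void} with $F_u$ in place of $F$. Let $u\downarrow0$ to finish.
\end{proof}

The next lemma needs no assumption on the tail of $D$.

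\begin{LEM}\label{l:far}
For all large $r$ and all $v>0$,
\[\P(r_0(\mR)\le r,\ \mV>v)\le e^{-\kappa v\bD(3r)/2}\,\P(\mV>v).\]
\end{LEM}

\begin{proof}
Let $A=\{x\in\Z^d:|x|>2r\}$ and $E=\{r_0(\mR^A)\le r,\ \mV^A>v\}$. The event on the left is contained in $E\cap\{\mR\cap A=\varnothing\}$. On $E$ we have $d(\mR^A,A)>r$ and $\Lambda^A\ge v\bD(3r)$. Apply Condition~\ref{c:jump}(iii) with $\ell=r$, and use $E\subset\{\mV>v\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
(a) Suppose that $\psi$ is bounded. Then \eqref{e:H} holds with $r=\sqrt n$. Also $\Pi_n(\{|x|>u\})\le Cu^{-2}$ for $u\ge1$, since $m$ is monotone. So every sequence $n\to\infty$ has a subsequence along which $\Pi_n$ converges, and Proposition~\ref{p:main} gives tightness.

Suppose instead that $\psi(3r)\to\infty$ along some sequence. Fix $\lambda>0$ and put $n=(r/\lambda)^2$, so that $nm(n)\bD(3r)\to\infty$. For $\vep>0$,
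\[\mu_n(\mV>\vep nm(n))\le\mu_n(\mS>n)+K/\vep,\]
which is bounded. Lemma~\ref{l:far} with $v=\vep nm(n)$ and Condition~\ref{c:conv} give
\[\limsup\P_n^s(r_0(\mR)\le r)\le\N_o^s(\bX(1)\le\vep).\]
Letting $\vep\downarrow0$, we obtain
\begin{equation}\label{e:escape}
\P_n^s\big(r_0(\mR^{(n)})>\lambda\big)\to1\quad\text{along this sequence}.
\end{equation}
As $\lambda$ is arbitrary, the laws are not tight.

(b) If $\Pi_n\to\Pi$, then $\psi$ is bounded and Proposition~\ref{p:main} applies. Conversely, suppose that the laws converge. By \eqref{e:escape}, $\psi$ is bounded, so $(\Pi_n)$ is relatively compact. It remains to show that the law of $\mH(\bX,\Pi)$ determines $\Pi$.

The non-isolated points of $\mH(\bX,\Pi)$ form $R$. The isolated points form the Poisson process $\Xi$, which is simple because $\bX$ has no atoms. Let $f$ be continuous with compact support in $\R^d\setminus\{o\}$. For small $\delta$, using \eqref{e:small},
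\[\frac{\N_o^s[\Xi(f);\,r_0(R)<\delta]}{\N_o^s[\bX(1);\,r_0(R)<\delta]}
=\frac{\N_o^s\big[\int\Pi(f(y+\cdot))\,\bX(dy);\,r_0(R)<\delta\big]}{\N_o^s[\bX(1);\,r_0(R)<\delta]}.\]
The denominator does not depend on $\Pi$, and the right side tends to $\Pi(f)$ as $\delta\downarrow0$.

(c) By the proof of (b), the limit is the law of $R=\mH(\bX,0)$ exactly when $\Pi_n\to0$. This is equivalent to $\psi(r)\to0$.
\end{proof}

\section{The extrinsic one-arm probability}\label{s:arm}

\begin{proof}[Proof of Theorem~\ref{t:arm}]
Suppose that $(n,r)$ satisfies \eqref{e:H} and $r\ge\sqrt n$. If all hairs have radius at most $r/3$, then $r_0(\mR)>r$ requires either $r_0(\mR^\ell)>r/3$ or a jump longer than $r/3$. By Lemma~\ref{l:hair}, Proposition~\ref{p:Q} with $p$ large, and Condition~\ref{c:jump}(ii),
\begin{equation}\label{e:early}
\limsup\mu_n(r_0(\mR)>r,\ \mS\le sn)\le Cs\qquad(0<s\le1).
\end{equation}

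Now take the setting of Proposition~\ref{p:main}, and in case (II) assume $\Pi(\partial\B)=0$. Then $r_0(\mH(Y,\Pi))\ne1$ almost surely. In case (I) this follows from \eqref{e:sbm} and the absolute continuity of the mean measure of $X_t$. By Proposition~\ref{p:main}, \eqref{e:surv} and \eqref{e:sbm},
\[\mu_n(r_0(\mR)>r,\ \mS>sn)\to\frac{\gamma s_D}2\,\N_o\big(r_0(\mH(Y,\Pi))>1,\ S>s\big).\]
Letting $s\downarrow0$ and using \eqref{e:early}, we get
\begin{equation}\label{e:arm}
m(n)\eta_r\to\frac{\gamma s_D}2\,\N_o\Big[1-\1(\Gamma\subset\B)e^{-(Y*\Pi)(\B^c)}\Big]<\infty .
\end{equation}
This proves (b).

(a) If $\psi\to0$, apply (b) with $\Pi=0$ and use \eqref{e:sbm}. If $\psi$ is bounded, then so is $m(r^2)\eta_r$, by \eqref{e:early} with $s=1$. If $\psi$ is unbounded, \eqref{e:escape} with $\lambda=1$ gives $\limsup m(r^2)\eta_r\ge s_D/s$ for every $s>0$.

Finally, suppose that $\psi$ is bounded but does not tend to $0$. Choose $n\to\infty$ so that $\psi(2\sqrt n)$ stays away from $0$ and $\Pi_n\to\Pi$. Then $\Pi(\{|x|\ge2\})>0$, so $(\bX*\Pi)(\B^c)>0$ on $\{r_0(R)<1\}$. By \eqref{e:small}, the limit in \eqref{e:arm} is strictly larger than its value for $\Pi=0$.

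(c) Take $n=n_r$. By regular variation of $m$, we have $\kappa nm(n)\bD(r)\to1$. Since $\psi(r)\to\infty$, we are in case (II). Regular variation of $\bD$ gives \eqref{e:H}. If $-\alpha$ is the index of $\bD$, then $\alpha\ge2$ and $\Pi_{n,r}(\{|x|>u\})\to u^{-\alpha}$ for every $u>0$.

So the measures $\Pi_{n,r}$ are relatively compact, and each limit satisfies $\Pi(\B^c)=1$ and $\Pi(\partial\B)=0$. By \eqref{e:arm} and \eqref{e:sbm}, $m(n_r)\eta_r\to s_D\sqrt{\gamma/2}$.

(d) The doubling assumption gives \eqref{e:H} for $n=r^2\wedge n_r$. The upper bound then follows from \eqref{e:early} with $s=1$. For the lower bound, Condition~\ref{c:conv} gives $\eta_r\ge c\,\theta(r^2)$. Lemma~\ref{l:far} with $v=n_rm(n_r)$ gives $\eta_r\ge c\,\P(\mV>v)$, and this is at least $c'\theta(n_r)$ by Condition~\ref{c:conv}.
\end{proof}

\section{Verifying the conditions for the voter model}\label{s:voter}

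\begin{proof}[Proof of Theorem~\ref{t:voter}]
An ancestral path starts at $o$, moves only along arrows, and cannot stay at a site across a time at which an arrow points to that site. Read backwards from its endpoint, it is the dual random walk, which has rate one and steps $D$.

\smallskip\noindent\textbf{Conditions \ref{c:surv} and \ref{c:conv}.} Bramson, Cox and Le Gall \cite[(1.5) and Theorem 4(b)]{BCLG01} prove the following for irreducible symmetric kernels with $D(o)=0$ and finite covariance $\sigma^2I$. First, $\theta(t)\sim1/(\beta_dm(t))$. Second, under $\P_n^s$ the process $m(n)^{-1}\sum_{x\in\mT_{nt}}\delta_{x/\sqrt n}$ converges on Skorokhod space to $\N_o^s$, with parameters $(2\beta_d,\sigma^2)$. Integrating in time gives Condition~\ref{c:conv}.

\smallskip\noindent\textbf{Conditions \ref{c:mean} and \ref{c:tight}.} By duality, $x\mapsto\P(x\in\mT_t)$ is the law of the walk at time $t$. It has mass $1$ and second moment $d\sigma^2t$.

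\smallskip\noindent\textbf{Condition \ref{c:restart}.} The paths from $(s,y)$ are determined by the arrows after time $s$. After translation, they form a copy of $\mW$ that is independent of $\mathcal F_s$.

\smallskip\noindent\textbf{Condition \ref{c:jump}.} The jumps are the arrows that leave $\mT_{t-}$. They occur at rate $|\mT_{t-}|$, and each adds at most one site. So $J+1$ is dominated by a Yule process at time $1$, which gives (i).

Jumps longer than $\ell$ occur at rate $|\mT_{t-}|\bD(\ell)$. By the strong Markov property, each starts a copy of $\mW$. This gives (ii), with equality and $K=1$.

For (iii), note that $\mW^A$ is determined by the arrows pointing to sites outside $A$. Also, $\mR\cap A=\varnothing$ if and only if there is no time $t$ with an arrow from $\mT^A_{t-}$ into $A$. The arrows into $A$ are independent of $\mW^A$, so the conditional probability is exactly $e^{-\Lambda^A}$.

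\smallskip
The remaining claims follow from Theorems \ref{t:range} and \ref{t:arm}. For the last one, note that $n_r^2\sim1/\bD(r)$ if $d\ge3$, and $n_r^2\sim\log(1/\bD(r))/(2\bD(r))$ if $d=2$.
\end{proof}

\section{Verifying the conditions for lattice trees}\label{s:LT}

The following result is proved in Section~\ref{s:LTconv}.

\begin{PRP}\label{p:LT}
For $d>8$ there is $\vep_d>0$ such that every $\vep_d$-spread out kernel has $0<z_c<\infty$ and $\rho<\infty$. Moreover Conditions \ref{c:surv}, \ref{c:mean}, \ref{c:tight} and \ref{c:conv} hold, with $\gamma=1$ and $m(t)=b(t\vee1)$ for some $b>0$.
\end{PRP}

\begin{proof}[Proof of Theorem~\ref{t:LT}]
By Theorems \ref{t:range} and \ref{t:arm}, it is enough to check the two remaining conditions.

\smallskip\noindent\textbf{Condition \ref{c:restart}.} This is the argument of \cite[Lemma 8.4]{HP}, and it uses only $\rho<\infty$. Split $T$ at $y\in T_s$ into the tree $T''$ of descendants of $y$ and the remaining tree $T'$, keeping $y$ in both. The splitting is injective, $W(T)=W(T')W(T'')$, and $T'$ agrees with $T$ up to generation $s$. Summing over $T'$ and $T''$ without the avoidance constraint gives the condition with constant $\rho$.

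\smallskip\noindent\textbf{Condition \ref{c:jump}.} Removing the bonds at $o$ gives $\P(J=k)\le(z_c\rho)^k/k!$, which proves (i). Removing the long bond bounds the left side of (ii) by $z_c\rho\,\bD(\ell)\,\E\Phi(\mW)\sum_{1\le s\le t}\E|\mT_{s-1}|$, which proves (ii).

For (iii), $\mW^A$ corresponds to the component $T'$ of $o$ in $\mT\setminus A$. The trees with a given $T'$ are obtained by joining trees rooted at distinct sites of $A$ to $T'$, by one bond each. These trees must avoid $T'$ and each other. So the conditional probability in (iii) is $1/Z$, where $Z$ is the total weight of such attachments.

Put $a_x=z_c\sum_{y\in T'}D(x-y)$, so that $\sum_{x\in A}a_x=z_c\Lambda^A$. Dropping all avoidance constraints gives $\log Z\le z_c\rho\Lambda^A$.

Now suppose $d(T',A)>\ell$. Then $\rho a_x\le\delta:=z_c\rho\bD(\ell)$ for $x\in A$. For an integer $k\le\ell$, let $\rho^{(k)}$ be the total weight of the trees $T\ni o$ contained in $k\B$. For finite $B\subset A$, let $Z(B)=\sum\prod_{x\in B'}\rho^{(k)}a_x$, where the sum is over sets $B'\subset B$ whose points are more than $2k$ apart. Then $Z\ge Z(B)$. For $x\notin B$,
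\[Z(B\cup\{x\})=Z(B)+\rho^{(k)}a_x\,Z\big(B\setminus(x+2k\B)\big).\]
In particular, adding one site multiplies $Z(\cdot)$ by at most $1+\delta$. Therefore
\[Z(B\cup\{x\})\ge Z(B)\big(1+(1+\delta)^{-(4k+1)^d}\rho^{(k)}a_x\big).\]
Add the sites of $A$ one at a time, and use $\log(1+u)\ge u/(1+u)$. This gives
\[\log Z\ge(1+\delta)^{-(4k+1)^d-1}z_c\rho^{(k)}\Lambda^A.\]
Letting $k$ tend to infinity slowly enough with $\ell$ proves (iii) with $\kappa=z_c\rho$.
\end{proof}

\section{Proof of Proposition \ref{p:LT}}\label{s:LTconv}

Let $d\ge9$, and let $D$ be $\vep$-spread out with $\vep$ small. The definition gives $\|D\|_\infty\le\vep$ and $|\hat D(\xi)|\,|1-e^{i\xi_j}|\le\vep$ for each $j$, where $\hat D$ is the Fourier transform. So
\begin{equation}\label{e:Dhat}
|\hat D(\xi)|\le1/2\qquad\text{for }\xi\in[-\pi,\pi]^d\setminus[-1,1]^d.
\end{equation}
In Lemmas \ref{l:halasz}, \ref{l:square} and \ref{l:lace}, the constants depend only on $d$.

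\subsection{The square condition}

We begin with an anti-concentration bound, proved by the level-set method of Hal\'asz \cite{Hal77}.

\begin{LEM}\label{l:halasz}
Let $f$ be a probability distribution on $\Z^d$ whose Fourier transform obeys the bound in \eqref{e:Dhat}. Then $\|f^{*k}\|_\infty\le C_0k^{-d/2}\|f\|_\infty$ for all $k\ge2$.
\end{LEM}

\begin{proof}
Let $Z$ be the difference of two independent samples from $f$. The function
\[\varphi(\xi)=(1-|\hat f(\xi)|^2)^{1/2}=2^{-1/2}\|1-e^{i\xi\cdot Z}\|_{L^2}\]
is subadditive. Let $E_t=\{\xi\in[-\pi,\pi]^d:\varphi(\xi)\le t\}$. By assumption $E_{1/2}\subset[-1,1]^d$, so $E_s+E_t\subset E_{s+t}$ when $s+t\le1/2$.

The Brunn--Minkowski inequality gives $|E_{jt}|\ge j^d|E_t|$ for positive integers $j\le1/(2t)$. Hence $|E_t|\le(4t)^d|E_{1/2}|$ for $t\le1/2$. Also $|E_{1/2}|\le\frac43\int|\hat f|^2$. Therefore
\[\int|\hat f|^k\le\int_{E_{1/2}}e^{-k\varphi^2/2}+\big(\tfrac34\big)^{(k-2)/2}\int|\hat f|^2\le Ck^{-d/2}\int|\hat f|^2 .\]
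Now use Fourier inversion, Parseval's identity and $\|f\|_2^2\le\|f\|_\infty$.
\end{proof}

For $z\ge0$, let $g_n(x)$ be the total $W_z$-weight of the trees $T\ni o$ with $x\in T_n$. Put
\[G=\sum_{n\ge0}g_n,\quad \chi=\|G\|_1,\quad h_0=\delta_o,\quad h_n=zD*g_{n-1},\quad a_n=\|h_n\|_1,\quad\square=\|D*G^{*4}\|_\infty .\]
The functions $g_n$, $G$ and $h_n$ are even. Cutting one bond of the path from $o$ to $x$ gives $g_{n+j+1}\le g_n*zD*g_j$, and so
\begin{equation}\label{e:sub}
h_{n+j}\le h_n*h_j,\qquad g_n\le\rho_zh_n .
\end{equation}
Removing the bonds at $o$ gives $\rho_z\le e^{z\rho_z}=e^{a_1}$. The same decomposition, with induction on the height, gives $\rho_z\le e$ for $z\le1/e$. Thus $z_c\ge1/e$.

\begin{LEM}\label{l:square}
If $\vep$ is small enough, then $z_c\le2$, and for all $z\le z_c$ and $n\ge1$,
\[\square\le\tfrac1{12},\qquad a_n\le2^{1/16},\qquad\rho_z\le e^2,\qquad\|h_n\|_\infty\le C\vep n^{-17/4}.\]
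\end{LEM}

\begin{proof}
Since $d/2>17/4$, we can fix an integer $k\ge16$ with $2C_0k^{-d/2}\le k^{-17/4}$. Then fix $\delta\in(0,1/12]$ with $(1-\delta)^{-k}\le2$. Suppose that $0<z<z_c$ and $\square\le\delta$. Then $M=\sup_n\|g_n\|_1\le\chi<\infty$.

Splitting a tree at the branch point of $o$, $w$ and a vertex of $T_n$ gives
\[\sum_{T\ni o,w}W_z(T)|T_n|\le M(G*G)(w).\]
A tree with a marked vertex in generation $2n+1$ consists of a middle bond and two disjoint trees. Each has a marked vertex at tree distance $n$ from its end of the bond. Subtract the weight of the pairs of trees that share a vertex $w$. This gives
\[M\ge\|g_{2n+1}\|_1\ge z\|g_n\|_1^2-zM^2\square .\]
Taking the supremum over $n$, we find that $\sup_{n\ge1}a_n=zM\le(1-\delta)^{-1}\le2^{1/k}$. In particular $z\le a_1\le2$ and $\rho_z\le e^2$.

For $n\ge1$, the distribution $h_n/a_n$ has $D$ as a convolution factor, so Lemma~\ref{l:halasz} applies to it. With \eqref{e:sub},
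\[\|h_{kn}\|_\infty\le\|h_n^{*k}\|_\infty\le C_0k^{-d/2}a_n^{k-1}\|h_n\|_\infty\le k^{-17/4}\|h_n\|_\infty .\]
Iterate this from $\|h_1\|_\infty\le2\vep$, and use $\|h_n\|_\infty\le2\|h_{k^j}\|_\infty$ for $n\ge k^j$. We obtain $\|h_n\|_\infty\le C\vep n^{-17/4}$. By interpolation and \eqref{e:sub},
\begin{equation}\label{e:norms}
\|h_n\|_{4/3}\le C\vep^{1/4}n^{-17/16},\qquad\|h_n\|_2\le Cn^{-17/8},\qquad\|G-\rho_z\delta_o\|_{4/3}\le C\vep^{1/4}.
\end{equation}
Young's inequality now gives $\square\le\|D*G\|_{4/3}\|G\|_{4/3}^3\le C\vep^{1/4}$. For small $\vep$ this is at most $\delta/2$.

The function $\square$ is continuous on $[0,z_c)$ and is at most $\vep$ at $z=0$. We have just shown that it takes no value in $(\delta/2,\delta]$. So all the bounds hold on $[0,z_c)$. They hold at $z_c$ by monotone convergence.
\end{proof}

In particular the critical lattice tree exists, and \eqref{e:norms} holds at $z_c$. Since $\P(x\in\mT_n)\le h_n(x)$ at $z_c$, Condition~\ref{c:mean} holds.

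\subsection{The survival probability}

A \emph{shape} is a binary tree with $r$ labelled leaves and a root of degree one. It has $2r-1$ edges, and there are $(2r-3)!!$ shapes. The subtree spanned by $o$ and $r$ marked vertices is a shape with nonnegative edge lengths. The shape is unique when all the lengths are positive.

For $i,j\in\N$ and $u>0$, we have
\begin{equation}\label{e:KN}
\P\Big(\mS>i+2j,\ \sum_{i\le l<i+j}|\mT_l|\le u\Big)\le\rho\,\frac uj\,\theta(i)\theta(j).
\end{equation}
To see this, apply Condition~\ref{c:restart} at the first $l\ge i$ with $|\mT_l|\le u/j$. The next lemma combines arguments from \cite{AN84,TH87,KN09,HH13}.

\begin{LEM}\label{l:theta}
We have $\chi(z_c)=\infty$ and $\theta(n)\le C/n$.
\end{LEM}

\begin{proof}
Let $|T|$ be the number of vertices of $T$. Cutting a tree into one subtree for each edge of a shape gives $\sum_{T\ni o}W(T)|T|^r\le(2r-3)!!\,\chi(z_c)^{2r-1}$. If $\chi(z_c)$ were finite, then $|\mT|$ would have an exponential moment. This contradicts the definition of $z_c$.

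For $z<z_c$, we have $(z\chi)'=\sum_{T\ni o}W_z(T)|T|^2$. This is the weight of the trees with three marked vertices, up to translation. Keep only the trees formed from a central vertex, three bonds, and three disjoint trees that each contain one mark and avoid the centre. Without the avoidance constraints, their weight is $(z\chi)^3$.

Since $\sum_{T\ni o,w}W_z(T)|T|\le\chi\,(G*G)(w)$, each of the six constraints fails with weight at most $\square(z\chi)^3$. So $(z\chi)'\ge(z\chi)^3/2$, and integration gives $z\chi\le(z_c-z)^{-1/2}$. As $(z\rho_z)'=\chi$, for $0<u\le1$ we get
\[1-\E e^{-u\mV}=\frac1{z_c\rho}\int_{z_ce^{-u}}^{z_c}\chi(z)\,dz\le C\sqrt u .\]
Thus $\P(\mV>u)\le Cu^{-1/2}$. By \eqref{e:KN}, for every $\delta>0$,
\[\theta(3n)\le\frac{C}{n\sqrt\delta}+\rho\,\delta n\,\theta(n)^2 .\]
Take $\delta=B^{-4/3}$ with $B$ large. Then $n\theta(n)\le B$ implies $3n\theta(3n)\le B$. Induction and monotonicity finish the proof.
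\end{proof}

\subsection{The lace expansion}

From now on $z=z_c$. A \emph{letter} is a pair $(T,x)$, consisting of a tree $T\ni o$ and a step $x\in\Z^d$. Its weight is $W(T)z_cD(x)$. A \emph{word} $\omega=((T^1,x_1),\dots,(T^j,x_j))$ has length $|\omega|=j$, displacement $x(\omega)=\sum x_i$, and \emph{ribs} $T^i+x_1+\dots+x_{i-1}$.

Let $\nu$ be the measure on words given by the product of the weights of the letters, times the indicator that the ribs are disjoint. The empty word has mass $1$. The words of length $j$ and displacement $x$ have $\nu$-measure $h_j(x)$.

We recall the expansion of Hara and Slade \cite{HS90}; see also \cite[Chapter 8]{Sla06}. It is combinatorial and does not depend on $D$. Let $\mathcal U_{st}=-\1(\text{ribs $s$ and $t$ meet})$. Let $\mathcal J_j$ be the sum of $\prod_{st}\mathcal U_{st}$ over the graphs on $\{1,\dots,j\}$ whose edges, viewed as real intervals $[s,t]$, cover $[1,j]$. Put $\mathcal J_1=1$. Let $\pi$ be the signed measure on nonempty words given by the product weight times $\mathcal J_{|\omega|}$. Expanding $\prod_{s<t}(1+\mathcal U_{st})$ gives
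\begin{equation}\label{e:renew}
\nu=\delta_\varnothing+\pi\otimes\nu=\sum_{l\ge0}\pi^{\otimes l},
\end{equation}
where $\otimes$ denotes concatenation.

A \emph{lace} is a set of $N\ge1$ pairs $(s_i,t_i)$ with
\[1=s_1<s_2\le t_1<s_3\le t_2<\dots<s_N\le t_{N-1}<t_N=j.\]
For $j\ge2$, resummation over laces bounds $|\mathcal J_j|$ by the number of laces with two properties. First, ribs $s_i$ and $t_i$ meet for every $i$. Second, the ribs strictly between any two consecutive endpoints of the lace are disjoint.

\begin{LEM}\label{l:lace}
If $\vep$ is small enough, then $\int|\omega|\,d|\pi|<\infty$ and $\int_{|\omega|\ge2}|x(\omega)|^2\,d|\pi|\le C\vep^{1/4}\sigma^2$.
\end{LEM}

\begin{proof}
Let $\varsigma_j=\sum_x|x|^2h_j(x)$. By \eqref{e:sub} and evenness,
\begin{equation}\label{e:var}
\varsigma_{i+j}\le2^{1/16}(\varsigma_i+\varsigma_j),\qquad\text{and so}\qquad\varsigma_j\le C\sigma^2j^{17/16}.
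\end{equation}
A stretch of $j\ge1$ steps between consecutive lace endpoints has weight $\tilde h_j=z_cD*h_{j-1}$. Put
\[H=\sum_{j\ge1}\tilde h_j,\qquad H'(x)=\sum_{j\ge1}\big(j+|x|^2/\sigma^2\big)\tilde h_j(x).\]
By \eqref{e:norms}, $\|H\|_{4/3}\le C\vep^{1/4}$.

To bound $H'$, use \eqref{e:sub} to split $h_{j-1}$ into two nearly equal halves. Distribute $|x|^2$ over the resulting three factors. Bound the weighted factor in $\ell^1$, an unweighted half in $\ell^2$, and the remaining factor in $\ell^1$. This gives $\||x|^2\tilde h_j\|_2\le C\sigma^2j^{17/16-17/8}$, and hence $\|H'\|_2\le C$. By Young's inequality, the functions $\Psi=H*G*G$ and $\Psi'=H'*G*G$ satisfy
\[\|\Psi\|_4\le C\vep^{1/4},\qquad\|\Psi'\|_\infty\le C.\]

Consider the laces with $N$ pairs, and sum over a point of intersection for each pair. A rib that lies in one pair contributes a factor $G$. A rib that lies in two pairs contributes three factors $G$, meeting at a branch point.

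For $1\le i<N$, define $y_i$ as follows. If $s_{i+1}<t_i$, it is the displacement from rib $s_{i+1}$ to rib $t_i$, with weight $f_i=H$. If $s_{i+1}=t_i$, it is the displacement from the root of that rib to its branch point, with weight $f_i=G$. Put $y_0=y_N=o$, $t_0=s_1$ and $s_{N+1}=t_N$. The stretch from $t_{i-1}$ to $s_{i+1}$ and the two factors $G$ of the $i$th pair combine to give $\Psi(y_i\pm y_{i-1})$. So, apart from the factor $z_c$ for the last step, each of the $2^{N-1}$ choices of the $f_i$ contributes at most
\begin{equation}\label{e:chain}
\sum_{y_1,\dots,y_{N-1}}\ \prod_{i=1}^N\Psi(y_i\pm y_{i-1})\prod_{i=1}^{N-1}f_i(y_i).
\end{equation}
This sum can be evaluated successively from either end, using
\[\|f_i\cdot(\Psi*\phi)\|_1\le\|f_i\|_{4/3}\|\Psi\|_4\|\phi\|_1 .\]
Since $\|\Psi\|_\infty\le\|\Psi\|_4$, it is at most $(C\vep^{1/4})^N$.

Now insert the weight $|\omega|+|x(\omega)|^2/\sigma^2$. At the cost of a factor $(2N)^2$, we may put the weight on one stretch or on the last step. On the last step, it gives a constant factor. On a stretch, it replaces one $\Psi$ by $\Psi'$, or one $f_i=H$ by $H'$. Evaluate \eqref{e:chain} from both ends up to this factor. Then use $\|\Psi'\|_\infty\le C$ in the first case, and
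\[\|H'\cdot(\Psi*\phi)\cdot(\Psi*\phi')\|_1\le\|H'\|_2\|\Psi\|_4^2\|\phi\|_1\|\phi'\|_1\]
in the second. The weighted contribution of the laces with $N$ pairs is thus at most $CN^2(C\vep^{1/4})^{N-1}$. This proves the first claim. It also proves the second, apart from the term $N=1$.

With the weight $|x(\omega)|^2$, that term is at most
\[C\sum_x(|x|^2+\sigma^2)H(x)(G*G)(x)\le C\sigma^2\big(\|H'\|_2\|G*G-\rho^2\delta_o\|_2+\|\Psi\|_\infty\big)\le C\vep^{1/4}\sigma^2,\]
by \eqref{e:norms} and Young's inequality.
\end{proof}

For $s>0$ and $\xi\in\R^d$, let $\mathrm e_n(\omega)=\exp(-s|\omega|/n+i\xi\cdot x(\omega)/\sqrt n)$. By \eqref{e:renew},
\[\nu(\mathrm e_n)\,(1-\pi(\mathrm e_n))=1.\]
Take first $s=1$ and $\xi=0$. Then $\nu(\mathrm e_n)=\sum_ja_je^{-j/n}$ is at most $2(n+1)$, and it tends to infinity by Lemma~\ref{l:theta}. So $\pi(1)=1$ and $1/2\le\pi(|\omega|)<\infty$.

The words of length one contribute $z_c\rho d\sigma^2\ge d\sigma^2/e$ to $\pi(|x|^2)$. By Lemma~\ref{l:lace}, $\pi(|x|^2)>0$ once $\vep$ is small enough. This fixes $\vep_d$. Put $A=1/\pi(|\omega|)$ and $v=A\,\pi(|x|^2)/d$. Symmetry and dominated convergence give, for all $s>0$ and $\xi$,
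\begin{equation}\label{e:two}
n^{-1}\nu(\mathrm e_n)\to\frac A{s+v|\xi|^2/2}.
\end{equation}

For $s=1$ and $\xi=0$, \eqref{e:renew} and symmetry also give $\nu(|x|^2\mathrm e_n)=\pi(|x|^2\mathrm e_n)\nu(\mathrm e_n)^2\le Cn^2$. So $\sum_{j<n}\varsigma_j\le Cn^2$. Averaging the first inequality in \eqref{e:var} over $i+j=n$ gives $\varsigma_n\le Cn$. This proves Condition~\ref{c:tight}.

\subsection{The higher moments}

We first show that the two ends of a long word decouple. Fix $k\ge1$. For words $a,a'$ of length $k$, let $[a,a']$ be the set of words of length at least $2k$ that begin with $a$ and end with $a'$. We claim that there are numbers $p_a$ and $q_{a'}$, not depending on $(s,\xi)$, such that $\sum p_a=\sum q_{a'}=1$ and
\begin{equation}\label{e:ends}
n^{-1}\nu\big(\mathrm e_n;[a,a']\big)\to p_aq_{a'}\frac A{s+v|\xi|^2/2},\qquad n^{-1}\big|\nu\big(\mathrm e_n;[a,a']\big)\big|\le C_s\nu(a)\nu(a').
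\end{equation}
The bound follows by dropping the constraints between the two ends and the middle.

For the limit, use \eqref{e:renew} to write the word as a sequence of $\pi$-blocks. Consider the shortest initial run of blocks with total length at least $k$, and the shortest such final run. If these runs overlap, there are at most $2k$ blocks, and such terms contribute $O(1)$. The other terms sum to $P_a(\mathrm e_n)\,\nu(\mathrm e_n)\,Q_{a'}(\mathrm e_n)$. Here $P_a$ and $Q_{a'}$ are the finite signed measures of the initial runs that begin with $a$ and the final runs that end with $a'$. The limit follows from \eqref{e:two}, with $p_a=P_a(1)$ and $q_{a'}=Q_{a'}(1)$. Both families sum to $1$ because $\pi(1)=1$.

For $s_1,\dots,s_r>0$ and $\xi_1,\dots,\xi_r\in\R^d$, define
\[\Sigma_n=\sum_{T\ni o}W(T)\prod_{l=1}^r\sum_{j\ge0}\sum_{x\in T_j}e^{-s_lj/n+i\xi_l\cdot x/\sqrt n},\qquad\Sigma=\sum_{\text{shapes}}\ \prod_{\text{edges }e}\frac1{s_e+v|\xi_e|^2/2}.\]
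Here $s_e$ and $\xi_e$ are the sums of the $s_l$ and the $\xi_l$ over the leaves that $e$ separates from the root.

\begin{LEM}\label{l:mom}
There is $V\ge0$ such that $n^{1-2r}\Sigma_n\to z_c^{-r}A^{2r-1}V^{r-1}\Sigma$, for all $r\ge1$ and all $s_l,\xi_l$ as above.
\end{LEM}

\begin{proof}
Expand $\Sigma_n$ as a sum over trees with $r$ marked vertices. For a given shape and given edge lengths, the total weight is at most $C_r$, since $\sup_j\|g_j\|_1<\infty$. So for fixed $k$, the terms with an edge of length at most $2k$ contribute $O(n^{2r-2})$.

When all lengths are positive, delete the bonds of the spanned subtree, and call the remaining components ribs. The tree is then encoded by the following data:
\begin{itemize}
\item at each of the $r-1$ branch points, a rib $T$ and two outgoing steps $x,x'$, with weight $W(T)z_c^2D(x)D(x')$;
\item along each edge of the shape, a word with weight $\nu$.
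\end{itemize}
At each leaf we add a dummy step to complete the last letter, and compensate by a factor $1/z_c$. The data come from a tree exactly when all the ribs are disjoint. We keep the terms in which every word has length at least $2k$.

Now relax the constraint. Apart from disjointness within each word, require only that, for each branch point, the $3k+1$ ribs within distance $k$ of it are disjoint. Distances are measured along the spanned subtree.

Every added configuration has two ribs that meet, are at some distance $j>k$, and are joined by a path containing a branch point. For given edge lengths there are at most $C_rj$ such pairs. Fix one pair. Drop the constraints at the branch points, and cut the words on both sides of these two ribs. This only increases the weight. The vector between the roots of the two ribs then has a weight $f$ that is a convolution of at most $C_r$ factors $h_i$ or $z_cD$, of total length $j$. By \eqref{e:norms}, $\|f\|_2\le C_rj^{-17/8}$. Summing over the two ribs gives at most
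\[\sum_xf(x)(G*G)(x)\le\|f\|_2\|G\|_{4/3}^2\le C_rj^{-17/8}.\]
The remaining data contribute a bounded factor. Sum over the pairs, and then over the edge lengths. We find that the relaxation changes $\Sigma_n$ by at most $Ck^{-1/8}n^{2r-1}$, with $C$ independent of $k$ and $n$.

In the relaxed sum, each word interacts with the other data only through its first and last $k$ letters. The exponential factor is the product over edges of $\mathrm e_n$ with parameters $(s_e,\xi_e)$, times a correction from the outgoing and dummy steps. This correction is bounded and tends to $1$ pointwise. By \eqref{e:ends} and dominated convergence, the relaxed sum divided by $n^{2r-1}$ tends to $z_c^{-r}A^{2r-1}V_k^{r-1}\Sigma$, where
\[V_k=\sum_{a,a',a'',T,x,x'}q_a\,p_{a'}\,p_{a''}\,W(T)z_c^2D(x)D(x')\,\1(\text{the $3k+1$ ribs are disjoint}).\]
So every limit point of $n^{1-2r}\Sigma_n$ is within $Ck^{-1/8}$ of this value, for every $k$. The case $r=2$, $\xi_1=\xi_2=0$ shows that $V_k$ converges to some $V\ge0$. The lemma follows.
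\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{p:LT}]
We first check that $V>0$. Consider the random measure
\[\mZ_n'=n^{-2}\sum_{j\ge0}\sum_{x\in\mT_j}e^{-j/n}\delta_{(j/n,\,x/\sqrt n)}.\]
By Lemma~\ref{l:mom} with $r=1$, $n\E\mZ_n'([1,\infty)\times\R^d)$ has a positive limit. By the Cauchy--Schwarz inequality, its square is at most $n\theta(n)\cdot n\E[\mZ_n'(1)^2]$. Lemmas \ref{l:theta} and \ref{l:mom} therefore force $V>0$.

Put $b=A^2V/z_c$, $m(t)=b(t\vee1)$, $c_*=A/(z_c\rho)$ and $\mZ_n=\mZ_n'/b$. Let $\N_o$ have parameters $(\gamma,\sigma_0^2)=(1,v)$, and let $\mZ=e^{-t}X_t(dx)\,dt$. The moment formula for super-Brownian motion \cite{LG99,Sla06} states that
\[\N_o\Big[\prod_{l=1}^r\int_0^\infty e^{-s_lt}X_t(e^{i\xi_l\cdot})\,dt\Big]=\Sigma.\]
By Lemma~\ref{l:mom} and the continuity theorem for Laplace--Fourier transforms, every moment measure of $\mZ_n$ under $\mu_n$ converges weakly to that of $\mZ$ under $c_*\N_o$.

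We finish as in \cite{HP07,HH13}. We have $\N_o[\mZ(1)^r]\le(2r-3)!!\le2^rr!$, so the method of moments applies to the size-biased measures. Hence the law of $\mZ_n$ under the finite measure $\mZ_n(1)\mu_n$ converges weakly to the law of $\mZ$ under $c_*\mZ(1)\N_o$.

For $u,\delta>0$, let $I_{u,\delta}(\mZ)=1\wedge\delta^{-1}\mZ([u,\infty)\times\R^d)$. The function $I_{u,\delta}(\mZ)/\mZ(1)$ is bounded and $\N_o$-almost everywhere continuous. So for bounded continuous $\phi\ge0$,
\[\mu_n[(\phi I_{u,\delta})(\mZ_n)]\to c_*\N_o[(\phi I_{u,\delta})(\mZ)].\]
We have $I_{s,\delta}(\mZ_n)\le\1(\mS>sn)$. In the other direction, for $u<s$, \eqref{e:KN} and Lemma~\ref{l:theta} give
\[\limsup_n\mu_n\big(\mS>sn,\ I_{u,\delta}(\mZ_n)<1\big)\le C_{u,s}\,\delta.\]
Let $\delta\downarrow0$ and then $u\uparrow s$. We obtain
\[\mu_n[\phi(\mZ_n);\mS>sn]\to c_*\N_o[\phi(\mZ);S>s].\]
Taking $\phi=1$ gives Condition~\ref{c:surv}, with $s_D=2c_*$.

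Finally, $\bar X_t=\int_{u\le t}e^u\mZ(du,\cdot)$ is an almost everywhere continuous function of $\mZ$. The same function of $\mZ_n$ differs from $\bar X^{(n)}_t$ by a mass of at most $|\mT_{nt}|/(bn^2)$, whose $\mu_n$-integral is $O(1/n)$. This proves Condition~\ref{c:conv}.
\end{proof}

\section{Oriented percolation}\label{s:OP}

\begin{proof}[Proof of Theorem~\ref{t:OP}]
\textbf{Conditions \ref{c:surv}, \ref{c:mean}, \ref{c:tight} and \ref{c:conv}.} For the kernels considered, the following is proved in \cite{HS03,HHS07,HH13}. There are $A,V,v>0$ such that $n\theta(n)\to2/(AV)$ and
\[\sum_x\P(x\in\mT_n)e^{i\xi\cdot x/\sqrt n}\to Ae^{-v|\xi|^2/2}.\]
Moreover, with $m(t)=A^2V(t\vee1)$, the finite-dimensional distributions of $m(n)^{-1}\sum_{x\in\mT_{nt}}\delta_{x/\sqrt n}$ under $\P_n^s$ converge to those of $\N_o^s$ with parameters $(1,v)$.

The first statement is Condition~\ref{c:surv}, with $s_D=2A$. The second gives Condition~\ref{c:mean} and, by L\'evy's continuity theorem, Condition~\ref{c:tight}. The tree-graph inequality \cite{AN84} and Condition~\ref{c:mean} give $\E|\mT_t|^k\le C_k(t\vee1)^{k-1}$. So all moments of the rescaled total mass under $\P_n^s$ are bounded, uniformly in $n$ and on bounded time intervals. By \cite[Lemma 2.2]{HP}, such bounds and convergence of finite-dimensional distributions imply Condition~\ref{c:conv}.

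\smallskip\noindent\textbf{Conditions \ref{c:restart} and \ref{c:jump}.} The bonds after any fixed time are independent of the earlier ones. This gives Condition~\ref{c:restart} and, with Condition~\ref{c:mean}, Condition~\ref{c:jump}(ii). The variable $J$ is a sum of independent indicators and has mean at most $p_c$, which gives (i). For (iii), the bonds that end in the set $A$ are independent of $\mW^A$, so
\[\P(\mR\cap A=\varnothing\mid\mW^A)=\prod_y\prod_{x\in A}\big(1-p_cD(x-y)\big)^{L^A(y)}.\]
On $\{d(\mR^A,A)>\ell\}$, every value $D(x-y)$ that occurs is at most $\bD(\ell)$. This gives (iii) with $\kappa=p_c$. Theorems \ref{t:range} and \ref{t:arm} now complete the proof.
\end{proof}

\end{document}
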